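\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\chitop}{\chi_{\mathrm{top}}}
\DeclareMathOperator{\Syst}{Syst}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
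\DeclareMathOperator{\rk}{rk}

\title{Higher rank stable pairs on K3 surfaces in all curve classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakker and Jorza computed the Hodge polynomials of the moduli spaces of higher rank stable pairs $\O^n\to E$ on a K3 surface when $c_1(E)$ has minimal degree. We extend their theory to every class on every projective K3 surface and compute it in closed form, for all section ranks and sheaf ranks. In a general class the objects to be counted are stable chains of pairs. These are the pairs of Bakker and Jorza in minimal degree, and the $\C^*$-fixed stable pairs on the local K3 surface when $n=1$. The answer is a finite sum of infinite products whose exponents are coefficients of theta quotients and do not depend on divisibility. It gives a higher rank KKV formula in all classes, governed by quasimodular forms of level one. We also show that the passage to chains cannot be omitted: the Euler characteristics of the spaces of single pairs are not determined by the Picard lattice.
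\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}\label{main results}
Let $X$ be a complex projective K3 surface with an ample class $H$. The Kawai--Yoshioka space $\Syst^n(r,D,k+r)$ parametrizes a stable sheaf $E$ with $\ch(E)=(r,D,k)$ together with an $n$-dimensional subspace of $H^0(E)$ \cite{KY}. Bakker and Jorza \cite{BJ} regard it as a moduli space of higher rank stable pairs. They compute its Hodge polynomial $\e=\sum h^{p,q}(-t)^p(-\bar t)^q$ for $0\le r\le n$, and they interpret the modularity of the answer as a higher rank Katz--Klemm--Vafa (KKV) formula. Their hypothesis is that $D$ has \emph{minimal degree}, meaning that $H.D$ is the least positive degree of a line bundle. This excludes all reducible and nonreduced curves. In this paper we treat arbitrary $X$, $D$, $n$ and $r$.

Already in rank one, the KKV formula in a general class counts stable pairs on $X\times\C$, and the $\C^*$-fixed ones are sequences of pairs on $X$. We make the same enlargement in higher rank. A \emph{chain} of section rank $n$ consists of an $n$-dimensional vector space $V$, a finite decreasing filtration $(V^b)_{b\in\Z}$ running from $V$ to $0$, and maps of coherent sheaves
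\[\cdots\to E_j\to E_{j+1}\to\cdots,\qquad E_j=V\otimes\O\ \ (j\ll0),\qquad E_j=0\ \ (j\gg0).\]
The maps are identities for $j\ll0$. We require that $E_j$ have no nonzero zero-dimensional subsheaf and that $V\otimes\O\to E_j$ have zero-dimensional cokernel. The \emph{type} $\alpha$ of the chain is the list of the Mukai vectors $v_j=v(E_j)$ and of the numbers $n_b=\dim V^b/V^{b+1}$. With $s=v(\O)$ and $(\cdot,\cdot)$ the Mukai pairing, its \emph{Mukai vector} and \emph{index} are
\begin{equation}\label{vw}
\begin{split}
v&=\sum_j\big(v_j-\dim(V^{j+1})\,s\big)=(r,D,k+r),\\
w(\alpha)&=\frac{n^2}{2}+\frac12\sum_j(v_j,ns-v_j)+\sum_{b<b'}(b'-b-1)n_bn_{b'} .
\end{split}
\end{equation}
Its \emph{class} is $\gamma=(n,v)$, and its \emph{slope} is $\mu(\gamma)=(r,H.D,-k)/n$. Slopes are ordered lexicographically.

A subspace $V'\subset V$ defines a subchain. It has the induced filtration, and $E'_j\subset E_j$ is the largest subsheaf in which the image of $V'\otimes\O$ has finite colength. The chain is \emph{stable} (resp.\ \emph{semistable}) if all proper nonzero subchains have slope $>\mu(\gamma)$ (resp.\ $\geq\mu(\gamma)$). Put $u=t\bar t$. If all semistable chains of class $\gamma$ are stable, for instance if $\gcd(n,r,H.D,k)=1$, we set
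\begin{equation}\label{Pdef}
P(\gamma)=P_n(v)=\sum_\alpha u^{w(\alpha)}\,\e(\Syst(\alpha)).
\end{equation}
Here $\Syst(\alpha)$ is the moduli space of stable chains of type $\alpha$, and $\alpha$ runs over the types of class $\gamma$ up to simultaneous translation of $j$ and $b$. In the remaining classes $P(\gamma)$ is defined by Joyce's logarithm (Definition \ref{general P}). If $D$ is effective of minimal degree and $0\le r<n$, then \eqref{Pdef} has a single term, and its moduli space is $\Syst^n(r,D,k+r)$ (Proposition \ref{irreducible}).

To state the result, let $S(q)=\sum_{m\ge0}\e(X^{[m]})u^{-m}q^{m-1}$ as in \cite{BJ}, let
\[\vartheta(y)=(y^{1/2}-y^{-1/2})\prod_{m\ge1}\frac{(1-yq^m)(1-y^{-1}q^m)}{(1-q^m)^2},\]
and define $N_n(g,k)$ by expanding first in $q$ and then in $y$:
\begin{equation}\label{Ndef}
\sum_{g,k}N_n(g,k)\,q^{g-1}y^k=\frac{u\,S(q)}{u-1}\cdot\frac{\vartheta(u^n)}{\vartheta(u^{n/2}y)\,\vartheta(u^{-n/2}y)} .
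\end{equation}
Write $\Exp(f)=\exp(\sum_{m\ge1}\psi_m(f)/m)$, where $\psi_m$ raises $t,\bar t,u^{1/2}$ and all formal variables to their $m$th powers. With $D>0$ running over the nonzero effective classes, put
\begin{equation}\label{Zdef}
Z_n(y)=\beta_n\Exp\Big(\sum_{D>0,\,k}N_n\big(\tfrac{D^2}{2}+1,k\big)x^Dy^k\Big),\qquad
\beta_n=\frac{u^{n^2/2}(u^n-1)}{\prod_{i=1}^n(u^i-1)^2},
\end{equation}
and let $Z_n[D,k]$ be the coefficient of $x^Dy^k$. We prove in \S\ref{explicit}:

\begin{theoremletter}\label{A}
Let $(X,H)$ be any polarized K3 surface. For a class $\gamma=(n,(r,D,k+r))$ with $n\geq1$, define the finite sum
\[W(\gamma)=\sum\ \prod_{i=1}^{l-1}\frac{u^{(a_{i+1}-a_{i-1})(\rho_i-a_ir/n)}}{1-u^{a_{i+1}-a_{i-1}}}\ \prod_{i=1}^l u^{k_i(n-a_i-a_{i-1})/2}\,Z_{a_i-a_{i-1}}[D_i,k_i].\]
It runs over $l\geq1$, integers $0=a_0<\dots<a_l=n$, and decompositions $(D,k)=\sum_{i=1}^l(D_i,k_i)$, and $\rho_i$ is the least integer with
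\[\big(\rho_i,\ H.(D_1+\dots+D_i),\ -k_1-\dots-k_i\big)/a_i\ \geq\ \mu(\gamma).\]
Then for every slope $\mu$, in commuting variables $z^\gamma$,
\[\sum_{\mu(\gamma)=\mu}P(\gamma)z^\gamma=(u-1)\log\Big(1+\sum_{\mu(\gamma)=\mu}W(\gamma)z^\gamma\Big).\]
In particular $P(\gamma)=(u-1)W(\gamma)$ if $\gcd(n,r,H.D,k)=1$.
\end{theoremletter}

When $n$ and $r$ are coprime we have $\rho_i=\lceil a_ir/n\rceil$, and all $D$ and $k$ can be summed at once. With $\{\cdot\}$ the fractional part,
\begin{multline}\label{coprime}
\sum_{D,k}P_n(r,D,k+r)x^Dy^k\\
=(u-1)\sum_{0=a_0<\dots<a_l=n}\ \prod_{i=1}^{l-1}\frac{u^{(a_{i+1}-a_{i-1})\{-a_ir/n\}}}{1-u^{a_{i+1}-a_{i-1}}}\prod_{i=1}^lZ_{a_i-a_{i-1}}\big(u^{(n-a_i-a_{i-1})/2}y\big).
\end{multline}
As in the KKV formula, the exponents in \eqref{Zdef} depend on $D^2$ but not on the divisibility of $D$.

At the level of Euler characteristics this becomes a multiple cover formula. Let $\Delta(q)=q\prod_{m\geq1}(1-q^m)^{24}$, and for $a,b\geq0$ put
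\begin{align*}
\varphi_{a,b}&=\frac1{\Delta(q)}\sum_{p\geq1,\ \ell\geq0}(p+\ell)^{2a+1}(p-\ell)^by^{p-\ell}q^{p\ell}=\sum_{g,k}\varphi_{a,b}(g,k)\,q^{g-1}y^k,\\
M_{a,b}&=\sum_{m\geq1}m^{2a+b-1}\sum_{D>0,\,k}\varphi_{a,b}\big(\tfrac{D^2}2+1,k\big)x^{mD}y^{mk}.
\end{align*}

\begin{theoremletter}\label{B}
For coprime $n$ and $r$ there is a polynomial $Q_{n,r}$ over $\Q$, independent of $X$, such that
\[\sum_{D,k}P_n(r,D,k+r)\big|_{t=\bar t=1}\,x^Dy^k=\exp(nM_{0,0})\,Q_{n,r}\big(M_{a,b}:0<2a+b\le2n-2\big).\]
After the substitution $y=e^{i\nu}$, the coefficient of $\nu^j$ in $\Delta\varphi_{a,b}$ is a quasimodular form for $SL_2(\Z)$ of weight $2a+b+j+2$.
\end{theoremletter}

For example, $Q_{1,r}=1$ and $Q_{2,1}=(M_{1,0}-M_{0,2})/8$. One might have hoped instead for a formula for the spaces $\Syst^n(r,D,k+r)$ themselves in all classes. No such formula exists in terms of lattice data.

\begin{theoremletter}\label{C}
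Let $X$ be an elliptic K3 surface with a section, of Picard rank two, with fiber class $f$ and exactly $\kappa$ cuspidal fibers. Then
\[\chitop\big(\Syst^1(1,2f,-2)\big)=1248-\kappa.\]
Both $\kappa=0$ and $\kappa=12$ occur.
\end{theoremletter}

\subsection{Higher rank stable pairs on threefolds}
By the Rees construction, a chain is a $\C^*$-equivariant complex of rank $n$ on $X\times\P^1$ which is trivial on every fiber except $X\times0$. The sheaves $E_j$ record its behavior at $0$, and $V^\bullet$ records the weights at $\infty$. These are higher rank stable pairs of the kind studied by Toda \cite{To3}. A sum over fixed loci weighted by an index, as in \eqref{Pdef}, is the shape that refined invariants take under localization \cite{NO,De}. This is our motivation for the definition. We do not prove a comparison with vanishing cycle cohomology, and all our arguments take place on the surface.

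Feyzbakhsh and Thomas \cite{FT} show that higher rank invariants of many Calabi--Yau threefolds are determined by rank one invariants, without a closed formula. Nesterov \cite{Ne} treats higher rank sheaves on the product of a K3 surface and a curve which are stable on the general K3 fiber. Our objects restrict to $\O^n$, so for $n\geq2$ they lie outside that theory.

\subsection{Previous work on stable pairs on K3 surfaces}
The results closest to ours are the following.
\begin{enumerate}
\item[(a)] In minimal degree, the case $n=1$ is due to Kawai and Yoshioka \cite{KY}, and the case of general $n$ to Bakker and Jorza \cite{BJ}. The latter prove modularity in an algebra of level four.
\item[(b)] In rank one, the KKV conjecture \cite{KKV} was proved for primitive classes in \cite{MPT} and for all classes in \cite{PT2}. Toda \cite{To2} expressed the Euler characteristics of the stable pair spaces of $X\times\C$ through sheaf counts, which were then determined by Maulik and Thomas \cite{MT}. Together these give the case $n=1$ of the product in Theorem \ref{B}. For $n=1$ the series \eqref{Ndef} is, up to normalization, the refined product of Katz, Klemm and Pandharipande \cite{KKP}. Our concern is $n\geq2$.
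\item[(c)] The Hodge polynomials of the stacks of semistable sheaves on $X$ follow from work of Davison, Hennecart and Schlegel Mejia \cite{DHS} and from the recent $\chi$-independence theorem of Davison, Hennecart, Kinjo, Schiffmann and Vasserot \cite{DHKSV}, obtained independently by Groechenig, Wyss and Ziegler. We use them as input (Proposition \ref{sheaves}).
\end{enumerate}

Our Hall algebra identity is modeled on those of Bridgeland \cite{Br1} and Toda \cite{To2,To3}, and the shape of \eqref{coprime} comes from the solution of the Harder--Narasimhan recursion by Zagier \cite{Za} and Reineke \cite{Re}. The main difficulty is that counting chains is not multiplicative on the Hall algebra. However, Serre duality relates extensions of chains in the two directions up to a translation, as it does on curves \cite{GHS}. We show that this makes the count a twisted trace, and that after summing over translations it becomes a morphism of Lie algebras.

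\subsection*{Outline}
Section \ref{sect:2} develops the moduli theory of chains. In Section \ref{sect:3} we construct the Lie algebra morphism and prove Theorem \ref{A}. We compare with \cite{BJ} in \S\ref{relation} and prove Theorems \ref{B} and \ref{C} in \S\ref{euler}. Three calculations needed along the way are deferred to Section \ref{sect:4}.

\section{The moduli theory of sheaves and chains on K3 surfaces}\label{sect:2}

For $v=(r,D,k+r)$ we call $d=H.D$ the degree. We have $(v,v)=D^2-2r(k+r)$. We write $\chi(v,v')=-(v,v')$ for the Euler form, and $\chi(v)=\chi(s,v)=k+2r$. All stacks have affine stabilizers. The Hodge polynomial extends to constructible subsets of such stacks of finite type, with values in $\Q(t,\bar t)$.

\subsection{Moduli of Sheaves}
We use two torsion pairs on coherent sheaves. Let $\mathsf T^+$ consist of the sheaves whose nonzero torsion-free quotients all have positive degree, and let $\mathsf F^-$ consist of the torsion-free sheaves whose subsheaves all have degree $\le0$. For real $c>0$, let $\mathsf Z_c$ consist of the torsion sheaves whose nonzero quotients $F$ all satisfy $\chi(F)>c\deg F$. Let $\mathsf Z_\infty$ consist of the zero-dimensional sheaves. In both cases let $\mathsf Q_c$ consist of the sheaves with no nonzero subsheaf in $\mathsf Z_c$.

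For finite $c$ put $\mathsf T_c=\mathsf T^+\cap\mathsf Q_c$. A sheaf lies in $\mathsf T_c$ exactly when its Gieseker Harder--Narasimhan factors, including the torsion ones, have Mukai vectors in
\[\Gamma_c=\{v: d>0,\ r>0\}\cup\{v: d>0,\ r=0,\ k\le cd\}.\]

\begin{lemma}\label{bounded}
On the sheaves in $\mathsf T_c$ of degree at most $d$, the number $\ch_2$ is bounded above. Those among them with $\ch_2\geq k$ form a bounded family.
\end{lemma}
\begin{proof}
Such a sheaf is an iterated extension of at most $d$ stable sheaves with vectors $(r',D',k'+r')\in\Gamma_c$. Each has $D'^2\le d^2$ by the Hodge index theorem, and $D'^2-2r'(k'+r')\geq-2$ because it is simple. Hence $k'\le\max(cd,d^2)$. A lower bound on the total $\ch_2$ now bounds each $k'$, then $r'$, and then $D'^2$. This leaves finitely many Mukai vectors, and the stable sheaves with a given vector are bounded.
\end{proof}

\begin{lemma}\label{generated}
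Suppose that $V\otimes\O\to E$ has torsion cokernel $C$.
\begin{enumerate}
\item The class $c_1(E)$ is effective or zero. If $\deg E\le0$ and $E\in\mathsf Q_\infty$, then $E=(V/V')\otimes\O$ for a subspace $V'$.
\item We have $\ch_2(E)\geq\chi(C)-(\deg E)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suitable sections from $V$ give an injection $\O^{\rk E}\to E$ with torsion cokernel $C'$, and $c_1(E)=c_1(C')$. If $\deg E\le0$, then $C'$ is zero-dimensional, so $\Ext^1(C',\O)=0$. Thus $C'$ is a subsheaf of $E$, and it vanishes.

(2) The slope Harder--Narasimhan factors $K_i$ of the kernel have degrees $d_i\le0$ with $\sum|d_i|\le\deg E$. The Bogomolov inequality and the Hodge index theorem give $\ch_2(K_i)\le d_i^2$. Finally $\ch_2(C)=\chi(C)$.
\end{proof}

Let $\mathfrak M(v)$ be the stack of Gieseker semistable sheaves, and $M(v)$ its moduli space. Following Joyce \cite{Jo4}, define $J(v)$ by
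\[\sum J(v)z^v=\log\Big(1+\sum u^{-(v,v)/2}\e(\mathfrak M(v))z^v\Big),\]
where both sums run over the vectors with a fixed reduced Hilbert polynomial. Put $\Omega(v)=u^{-(v,v)/2}\e(X^{[(v,v)/2+1]})$, which is zero if $(v,v)<-2$. The next statement assembles known results.

\begin{proposition}\label{sheaves}
If $r\geq0$ and $d>0$, then
\[J(v)=\sum_{m\mid v}\frac1m\,\psi_m\Big(\frac{\Omega(v/m)}{u-1}\Big).\]
\end{proposition}
\begin{proof}
If $r=0$ and $D$ is not effective, both sides vanish. Otherwise we use that $J(v)$ is independent of $H$ \cite{Jo4}, and is invariant under the autoequivalences preserving the main component of the space of stability conditions \cite{To1}. These include shifts, twists by line bundles, and the spherical twist by $\O$. So we may assume that $r>0$ and that $H$ is $v$-generic, dropping the condition on $d$. Then only multiples of the primitive vector $v_0$ on the ray of $v$ enter $J(v)$.

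By the PBW theorem of \cite{DHS}, the Tate-normalized Borel--Moore homology of $\coprod_m\mathfrak M(mv_0)$ is, as a mixed Hodge structure, the symmetric algebra on $\bigoplus_m\mathrm{BPS}(mv_0)\otimes H^*(B\C^*)$. This gives the asserted formula with $\Omega(mv_0)$ replaced by the Hodge polynomial $B_m$ of $\mathrm{BPS}(mv_0)$, normalized so that $B_1=u^{-(v_0,v_0)/2}\e(M(v_0))$.

The structure theorem of \cite{DHS} identifies these spaces. If $(v_0,v_0)<-2$, they vanish. If $(v_0,v_0)=-2$, then $B_1=u$ and $B_m=0$ for $m>1$. If $(v_0,v_0)=0$, then every $B_m$ is the Hodge polynomial of the K3 surface $M(v_0)$. In these cases $B_m=\Omega(mv_0)$.

If $(v_0,v_0)>0$, then $\bigoplus_m\mathrm{BPS}(mv_0)$ is the free Lie algebra on the intersection cohomology of the spaces $M(mv_0)$. By \cite{PR}, all these spaces with given $m$ and $(v_0,v_0)$ are connected by locally trivial projective families. In such a family intersection cohomology forms a variation of Hodge structure, so $B_m$ depends only on $m$ and $(v_0,v_0)$. We may therefore take $\Pic X=\Z H$ and $v_0=(0,H,1)$. By \cite{DHKSV}, the Hodge numbers of $\mathrm{BPS}(0,mH,k)$ do not depend on $k$. Taking $k=1$ gives a smooth moduli space deformation equivalent to a Hilbert scheme of points, and so $B_m=\Omega(mv_0)$.
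\end{proof}

\subsection{Properties of Chains}\label{chains}
Define a \emph{$c$-chain} like a chain, but with the conditions that $E_j\in\mathsf Q_c$ and that the cokernel of $V\otimes\O\to E_j$ lie in $\mathsf Z_c$. Chains are the case $c=\infty$. Finite values of $c$ will make all our sums finite.

The two conditions say that $E_j$ is a quotient of $V\otimes\O$ in the tilted heart $\mathcal A_c=\langle\mathsf Q_c,\mathsf Z_c[-1]\rangle$, and every quotient there has this form. So a $c$-chain is a filtered vector space $V$ together with a finite increasing filtration of $V\otimes\O$ in $\mathcal A_c$, by the complexes
\[I_j=[V\otimes\O\to E_j]\]
in degrees $0$ and $1$. For $V'\subset V$, the induced filtrations define a subchain and a quotient chain, with exact sequences of sheaves $0\to E_j'\to E_j\to E''_j\to0$. For $c=\infty$ this is the subchain of \S\ref{main results}.

Put $\theta_c(v)=(r,cd-k)$ for finite $c$, and $\theta_\infty(v)=(r,d,-k)$. Define stability of $c$-chains using the slope $\mu_c=\theta_c(v)/n$. The function $\theta_c$ is lexicographically nonnegative on $\mathcal A_c$. The subchain on $V'$ has Mukai vector
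\[v(V')=\sum_j\Big(\big(\dim V'-\dim(V'\cap V^{j+1})\big)s-v\big(I_j\cap(V'\otimes\O)\big)\Big),\]
so $V'\mapsto\theta_c(v(V'))$ is submodular. It is constructible, and hence takes finitely many values. By the usual argument there is a largest subspace of least slope, and every $c$-chain has a unique Harder--Narasimhan filtration, with slopes increasing from subobject to quotient.

\begin{definition}\label{general P}
Let $\mathfrak F_l(\alpha)$ be the stack of semistable $c$-chains of type $\alpha$ with a flag $0\subsetneq U_1\subsetneq\dots\subsetneq U_l=V$ of subspaces of equal slope. Set
\[P^c(\gamma)=(u-1)\sum_\alpha u^{w(\alpha)}\sum_{l\geq1}\frac{(-1)^{l-1}}{l}\,\e(\mathfrak F_l(\alpha)),\qquad P(\gamma)=P^\infty(\gamma),\]
where $\alpha$ runs over the types of class $\gamma$ up to translation.
\end{definition}

Lemmas \ref{compare} and \ref{decompositions} will show that these stacks are of finite type, and Proposition \ref{wall} that only finitely many $\alpha$ contribute. As usual, a stable chain has only scalar automorphisms, so the stack of stable chains has Hodge polynomial $\e(\Syst(\alpha))/(u-1)$. Thus the definition extends \eqref{Pdef}.

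\begin{lemma}\label{compare}
Every $c$-chain has $D$ effective or zero and $k\geq-d^2$. For fixed $\gamma$ and $c\gg0$, the $c$-chains of class $\gamma$ are the chains of class $\gamma$. They have the same subchains, and $\mu_c$ and $\mu$ order these in the same way. In particular $P^c(\gamma)=P(\gamma)$.
\end{lemma}
\begin{proof}
Let $C_j$ be the cokernels. Lemma \ref{generated} gives the claim on $D$, and also $k\geq\sum_j\chi(C_j)-d^2\geq-d^2$.

Suppose $c>k+d^2$. The same inequality shows that the $C_j$ are zero-dimensional, so a $c$-chain is a chain. Conversely, suppose that in a chain some $E_j$ has a nonzero subsheaf $F\in\mathsf Z_c$. Then $F$ is one-dimensional, so $\chi(F)>c$. Applying Lemma \ref{generated}(2) to $E_j/F$ and to the other $E_i$ gives $k>c-d^2$, a contradiction.

Subchains and quotient chains have $-d^2\le k'\le k+d^2$. So for $c>k+2d^2$ the previous paragraph applies to them too, and the two notions of subchain agree. Their data $(n',d',k')$ lie in a finite set independent of $c$, which gives the claim about the orders.
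\end{proof}

\subsection{Two Decompositions}\label{diagrams}
Fix a finite $c>0$. We embed the $c$-chains in a larger category, using the heart $\mathcal B=\langle\mathsf F^-,\mathsf T^+[-1]\rangle$. A \emph{diagram} $I$ consists of a filtered vector space $V$ as before and morphisms $I_j\to I_{j+1}$ in $\mathcal B$, where $I_j=0$ for $j\ll0$, and $I_j=V\otimes\O$ with identity maps for $j\gg0$. A sequence of diagrams is exact if it is exact on every $I_j$ and every $V^b$.

Let $E_j$ be the cone of $I_j\to V\otimes\O$, and define the type, class and index by \eqref{vw}. The translation $\tau$ is given by $(\tau I)_j=I_{j+1}$ and $(\tau V)^b=V^{b+1}$. It preserves class and index.

Let $\mathcal M$ be the category of diagrams for which every $E_j$ is a sheaf in $\mathsf Q_c$. It is closed under extensions, and so are the following subcategories.
\begin{itemize}
\item $\mathcal P$ consists of the diagrams in $\mathcal M$ with all $H^1(I_j)\in\mathsf Z_c$. These are the $c$-chains. Exact sequences with terms in $\mathcal P$ are also termwise exact in $\mathcal A_c$, so they are those defined by subspaces of $V$.
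\item $\mathcal L\subset\mathcal P$ consists of the diagrams with $I_j=V_j\otimes\O$ for an increasing filtration $V_j$ of $V$.
\item $\mathcal T$ consists of the diagrams in $\mathcal M$ with $V=0$. These are the finite sequences of maps between sheaves in $\mathsf T_c$, shifted by $[-1]$.
\end{itemize}

\begin{lemma}\label{decompositions}
Every $I\in\mathcal M$ sits in unique exact sequences
\[0\to T\to I\to L\to0,\qquad0\to K\to I\to T'\to0\]
with $T,T'\in\mathcal T$, $L\in\mathcal L$ and $K\in\mathcal P$. The objects of $\mathcal M$ of a given type are bounded. A type is a sum of two types of objects of $\mathcal M$ in only finitely many ways.
\end{lemma}
\begin{proof}
Write $0\to T_j\to E_j\to G_j\to0$ with $T_j\in\mathsf T^+$ and $G_j\in\mathsf F^-$. Then $T_j\in\mathsf T_c$. The cokernel of $V\otimes\O\to G_j$ is a quotient of $H^1(I_j)$, so it lies in $\mathsf T^+$. Its degree is $\le0$, since the image has degree $\geq0$ and $\deg G_j\le0$. It is therefore zero-dimensional, and $G_j=(V/V_j)\otimes\O$ by Lemma \ref{generated}. Thus $I_j\cong[V_j\otimes\O\to T_j]$. So the map $I_j\to V\otimes\O$ has kernel $T_j[-1]$ and image $V_j\otimes\O$ in $\mathcal B$. This gives the first sequence and its uniqueness.

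For the second, let $T'_j\in\mathsf T_c$ be the quotient of $H^1(I_j)$ by its largest subsheaf in $\mathsf Z_c$. The map $I_j\to T'_j[-1]$ is functorial and is surjective in $\mathcal B$. Its kernel is $K_j=[V\otimes\O\to\ker(E_j\to T'_j)]$, and these kernels form a $c$-chain. Uniqueness holds because $\Hom(K_j,T'_j[-1])=\Hom(H^1(K_j),T'_j)=0$ whenever $H^1(K_j)\in\mathsf Z_c$ and $T'_j\in\mathsf Q_c$.

The sheaves $T_j$ and $E_j$ have the same $c_1$ and $\ch_2$, and $T_j=0$ if its degree is zero. It follows that $I_j=0$ if $v_j=ns$, and that $E_j=0$ if $v_j=0$. So the type determines a finite interval outside which the diagram is constant, and boundedness follows from Lemma \ref{bounded}. In a decomposition of the type, both summands are constant outside the same interval, as one sees by taking a direct sum. Lemma \ref{bounded} leaves finitely many possibilities inside it.
\end{proof}

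\section{Computation of Hodge polynomials}\label{sect:3}

\subsection{Preparations}\label{preparations}
The objects of $\mathcal B$ form an algebraic stack, locally of finite type \cite{To1}, and hence so do the diagrams. Let $\mathcal H=\bigoplus_\alpha\mathcal H_\alpha$ be the motivic Hall algebra of $\mathcal M$ over $\Q$ (see \cite{Jo2,Br2}). The space $\mathcal H_\alpha$ is spanned by the families of objects of type $\alpha$ over stacks of finite type. The product $a*b$ parametrizes extensions with subobject from $a$ and quotient from $b$. By Lemma \ref{decompositions} it extends to $\widehat{\mathcal H}=\prod_\alpha\mathcal H_\alpha$, and the characteristic elements of our subcategories satisfy
\begin{equation}\label{hall}
1_{\mathcal T}*1_{\mathcal L}=1_{\mathcal M}=1_{\mathcal P}*1_{\mathcal T}.
\end{equation}

The quantum torus has basis $z^\gamma$ and product
\begin{equation}\label{torus}
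z^{(n,v)}z^{(n',v')}=u^{(n'\chi(v)-n\chi(v'))/2}\,z^{(n+n',v+v')}.
\end{equation}
For a family $a$ of type $\alpha$ and class $\gamma$ over a stack $\mathfrak A$, put $\int a=u^{w(\alpha)}\e(\mathfrak A)z^\gamma$, and extend linearly to $\mathcal H$.

We say that $I$ \emph{lies to the left of} $I'$ if there is an $m$ such that $E_j=0$ for $j\geq m$ and $V^{m+1}=0$, while $I'_j=0$ for $j\le m$ and $V'^{\,m+1}=V'$. We use the same words for elements of $\mathcal H$ when this holds for all the objects involved. Any $a\in\mathcal H$ lies to the left of $\tau^mb$ for $m\ll0$, and to its right for $m\gg0$.

\begin{proposition}\label{trace}
Let $a,b\in\mathcal H$.
\begin{enumerate}
\item We have $\int a*b=\int b*\tau a$.
\item If $a$ lies to the left of $b$, then $a*b=b*a$ and $\int a*b=\int a\cdot\int b$.
\end{enumerate}
\end{proposition}
\begin{proof}
The extensions $0\to I'\to\cdot\to I\to0$ form the stack $[\Ext^1(I,I')/\Hom(I,I')]$. Its Hodge polynomial is $u^{\varepsilon(I,I')}$, where $\varepsilon=\dim\Ext^1-\dim\Hom$. Stratify the product of the parameter stacks so that these spaces form vector bundles, as in \cite{Br2}. Then $\int a*b$ is the sum of the Hodge polynomials of the strata, weighted by $u^{w(I\oplus I')+\varepsilon(I,I')}$, with $I'$ from $a$ and $I$ from $b$. Both claims now follow from Lemma \ref{ext}.
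\end{proof}

Fix a class $\gamma=(n,(r,D,k+r))$ with $n\geq1$. Let $\Sigma$ be the monoid of pairs $(c_1,\ch_2)$ of sheaves in $\mathsf T_c$. From now on we work, in $\widehat{\mathcal H}$ and in the torus, modulo the ideal of classes whose triple $(n',D',k')$ is not a summand of $(n,D,k)$ in $\Z_{\geq0}\times\Sigma$. This does not affect components of class $\gamma$. By Lemma \ref{bounded}, finitely many triples remain, so the augmentation ideal is nilpotent. By the same lemma, the ranks of the remaining objects of $\mathcal T$ are bounded. We complete the torus by allowing series in which the rank is bounded below.

Call an element of $\widehat{\mathcal H}$ \emph{local} if it is $\tau$-invariant, has no constant term, and for each $R$ involves only finitely many $\tau$-orbits of types of rank $\le R$. Since $\tau$ acts freely on nonzero types, each class component of a local element can be written as $\sum_{m\in\Z}\tau^ma$ with $a\in\mathcal H$. We define, class by class,
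\[\Phi\Big(\sum_m\tau^ma\Big)=\int a.\]

\begin{proposition}\label{lie}
The local elements form a Lie algebra, and $\Phi$ is a morphism of Lie algebras.
\end{proposition}
\begin{proof}
We have
\[\Big[\sum_i\tau^ia,\sum_m\tau^mb\Big]=\sum_i\tau^i\sum_m[a,\tau^mb],\]
and the inner sum is finite by Proposition \ref{trace}(2). Put $f(m)=\int a*\tau^mb$. By Proposition \ref{trace}(1), $\int[a,\tau^mb]=f(m)-f(m+1)$. By Proposition \ref{trace}(2), $f(m)=\int a\int b$ for $m\ll0$ and $f(m)=\int b\int a$ for $m\gg0$. So the sum over $m$ telescopes to $[\int a,\int b]$.
\end{proof}

The exponentials of local elements therefore form a group $\mathcal G$. The rule $\exp(a)\mapsto\exp\Phi(a)$ is a group homomorphism, which we denote by $\widetilde\Phi$.

\subsection{Encoding the Geometry}\label{encoding}
We evaluate $\widetilde\Phi$ on the known factors of \eqref{hall}.

\begin{lemma}\label{T}
The element $1_{\mathcal T}$ lies in $\mathcal G$, and
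\[\widetilde\Phi(1_{\mathcal T})=\mathbf T:=\exp\Big(\sum_{v'\in\Gamma_c}J(v')z^{(0,v')}\Big).\]
\end{lemma}
\begin{proof}
We omit the sign $*$. Let $g_j\in\mathcal H$ be the characteristic element of the objects of $\mathcal T$ concentrated in position $j$. Such an object is a sheaf in $\mathsf T_c$, and its index is $-(v',v')/2$. If $F'$ is a step of its Harder--Narasimhan filtration and $F''$ is the quotient, then $\Ext^2(F'',F')=\Hom(F',F'')^*=0$. So the extensions contribute $u^{(v(F'),v(F''))}$, which cancels the cross term of the index. Hence $\int g_0=\mathbf T$, as in \cite{Jo4}.

Filtering by position gives $G:=1_{\mathcal T}=\cdots g_1g_0g_{-1}\cdots$. Here $\tau g_j=g_{j-1}$, and $g_i$ commutes with $g_j$ if $|i-j|\geq2$. Each $g_j-1$ has positive degree, and all degrees are at most $d$. So in a nonzero iterated commutator of the elements $\log g_j$, the indices form an interval with at most $d$ elements. By the Campbell--Hausdorff formula, $\log G$ is local.

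Let $\partial$ be the derivation that multiplies each component by its degree. Then $G^{-1}\partial G$ is $\partial\log G$ plus iterated commutators of $\log G$ with $\partial\log G$. The monomials $z^{(0,v')}$ commute, so Proposition \ref{lie} gives
\[\Phi(G^{-1}\partial G)=\partial\,\Phi(\log G).\]
Let $h=g_{-1}\cdots g_{-L}$ with $L>d$. By the Leibniz rule and the remark on commutators,
\[G^{-1}\partial G=\sum_m\tau^m\big((g_0h)^{-1}(\partial g_0)h\big).\]
We have $\tau(g_0h)=hg_{-L-1}$. Put $f=hg_{-L-1}^{-1}h^{-1}$. By the same remark, $f$ involves only positions $\le-2$. So for any $a$ of section rank zero concentrated in position $0$, Proposition \ref{trace} gives
\[\int(g_0h)^{-1}ah=\int af=\int a\cdot\int f.\]
Taking $a=g_0$ shows that $\int f=\mathbf T^{-1}$. Taking $a=\partial g_0$ then shows that $\partial\,\Phi(\log G)=\mathbf T^{-1}\partial\mathbf T$. Therefore $\Phi(\log G)=\log\mathbf T$.
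\end{proof}

Two filtrations of a vector space can be split simultaneously. So every object of $\mathcal L$ is a direct sum of the objects $O_{a,b}$ of section rank one, for which $I_j=\O$ exactly when $j\geq a$, and $n_b=1$. The class of $O_{a,b}$ is $(1,(a-b)s)$. Let $\Lambda_m$ be the characteristic element of the direct sums of the $O_{a,b}$ with $a-b=m$. The Harder--Narasimhan filtration gives
\[1_{\mathcal L}=\cdots*\Lambda_{-1}*\Lambda_0*\Lambda_1*\cdots.\]

\begin{lemma}\label{L}
The element $\Lambda_m$ lies in $\mathcal G$, and
\[\widetilde\Phi(\Lambda_m)=\mathbf E_m:=\sum_{i\geq0}\frac{u^{i^2/2}}{\e(GL_i)}z^{(i,ims)}=\exp\Big(\sum_{i\geq1}\frac{(-1)^{i-1}u^{i/2}}{i(u^i-1)}z^{(i,ims)}\Big).\]
\end{lemma}
\begin{proof}
A nonzero map $O_{a,b}\to O_{a',b'}$ requires $a'\le a$ and $b'\geq b$. Extensions in $\mathcal L$ split once $V^\bullet$ is forgotten, so \eqref{filtration} gives $\varepsilon(O_{a,b},O_{a',b'})=\mathbf 1_{b>b'}-\mathbf 1_{a\geq a'}$. Thus there are no maps or extensions between distinct translates of $O_{m,0}$. Consequently $\log\Lambda_m=\sum_j\tau^j\log\lambda$, where $\lambda$ is the characteristic element of the objects $O_{m,0}^{\oplus i}$. These have index $i^2/2$, and $\varepsilon(O_{m,0}^{\oplus i},O_{m,0}^{\oplus i'})=-ii'$. So $\int$ is multiplicative on them, and $\int\log\lambda=\log\int\lambda=\log\mathbf E_m$. The last equality in the statement is Euler's identity.
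\end{proof}

Let $Y$ be an element of $\widehat{\mathcal H}$ or of the torus such that $Y-1$ involves only positive section ranks. By Lemma \ref{factor} it factors uniquely as $Y=Y_<Y_=Y_>$. Each factor is $1$ plus terms whose slopes are respectively less than, equal to, and greater than $\mu_c(\gamma)$. Put $\mathbf B_A=\mathbf E_{-A}\mathbf E_{-A+1}\cdots$.

\begin{proposition}\label{wall}
Only finitely many types contribute to $P^c(\gamma)$. For $A\gg0$,
\[\exp\Big(\sum_{\mu_c(\gamma')=\mu_c(\gamma)}\frac{P^c(\gamma')}{u-1}z^{\gamma'}\Big)=\big(\mathbf T\,\mathbf B_A\,\mathbf T^{-1}\big)_= .\]
\end{proposition}
\begin{proof}
By \eqref{hall} we have $1_{\mathcal P}=Y'*Y$, where
\[Y'=1_{\mathcal T}*\prod_{m<-A}\Lambda_m*1_{\mathcal T}^{-1},\qquad Y=1_{\mathcal T}*\prod_{m\geq-A}\Lambda_m*1_{\mathcal T}^{-1}.\]
The ranks in $1_{\mathcal T}^{\pm1}$ are bounded. So for $A\gg0$, all terms of $Y'-1$ have slope less than $\mu_c(\gamma)$. Uniqueness of the factorization then gives $(1_{\mathcal P})_==Y_=$. By the Harder--Narasimhan filtration, $(1_{\mathcal P})_=$ is the characteristic element of the semistable $c$-chains of slope $\mu_c(\gamma)$. Its logarithm is the alternating sum of stacks in Definition \ref{general P}.

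By Lemmas \ref{T} and \ref{L}, $Y\in\mathcal G$ and $\widetilde\Phi(Y)=\mathbf T\mathbf B_A\mathbf T^{-1}$. By Lemma \ref{factor}, each component of $\log Y_=$ is a universal Lie polynomial in the components of $\log Y$. Hence $\log Y_=$ is local, which is the finiteness claim, and $\widetilde\Phi(Y_=)=\widetilde\Phi(Y)_=$.
\end{proof}

\subsection{Explicit Computations}\label{explicit}
\begin{proof}[Proof of Theorem \ref{A}]
We let $A\to\infty$ and then $c\to\infty$. All coefficients on the right side of Proposition \ref{wall} are regarded as Laurent series in $u^{-1/2}$ over $\Q(t/\bar t)$.

The bundle $\mathcal V=\bigoplus_m\O_{\P^1}(-m)^{i_m}$ has
\[\e(\Aut\mathcal V)=\prod_m\e(GL_{i_m})\prod_{m<m'}u^{(m'-m+1)i_mi_{m'}}.\]
So by \eqref{torus}, the coefficient of $z^{(n',r's)}$ in $\mathbf B_A$ is $u^{n'^2/2}\sum_{\mathcal V}1/\e(\Aut\mathcal V)$. The sum is over the bundles of rank $n'$ and degree $-r'$ whose line summands have degree $\le A$. This coefficient has degree at most $n'^2/2$ in $u$. The Siegel mass formula for $\P^1$ \cite{HN} states that the sum over all bundles of rank $n'$ and any fixed degree is
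\[\sum_{\mathcal V}\frac1{\e(\Aut\mathcal V)}=\frac1{u-1}\prod_{i=2}^{n'}\frac1{(u^i-1)(u^{i-1}-1)}.\]
Thus the coefficient tends to $\beta_{n'}$ as $A\to\infty$, for every $r'$.

On monomials of section rank $n'$, the commutator with $z^{(0,v')}$ adds $v'$ to the class and multiplies by $u^{n'\chi(v')/2}-u^{-n'\chi(v')/2}$. Put
\begin{equation}\label{Zc}
Z^c_{n'}=\beta_{n'}\exp\Big(\sum_{(\ell,D',p)\in\Gamma_c}\big(u^{n'(p+\ell)/2}-u^{-n'(p+\ell)/2}\big)J(\ell,D',p)\,x^{D'}y^{p-\ell}\Big).
\end{equation}
It follows that the coefficient of $\mathbf T\mathbf B_A\mathbf T^{-1}$ in the class $(n',(r',D',k'+r'))$ tends to $Z^c_{n'}[D',k']$. Its degree in $u$ is bounded uniformly in $A$ and $r'$.

Now apply the inversion formula \eqref{inversion}. Let $\gamma=\gamma_1+\dots+\gamma_l$ with $\gamma_i=(n_i,(r_i,D_i,k_i+r_i))$, and put $a_i=n_1+\dots+n_i$ and $R_i=r_1+\dots+r_i$. By \eqref{torus} and summation by parts, $z^{\gamma_1}\cdots z^{\gamma_l}$ is $z^\gamma$ times $u$ to the power
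\begin{multline*}
\frac12\sum_{i=1}^l(k_i+2r_i)(n-a_i-a_{i-1})\\
=\frac12\sum_{i=1}^lk_i(n-a_i-a_{i-1})+\sum_{i=1}^{l-1}(a_{i+1}-a_{i-1})\Big(R_i-\frac{a_ir}n\Big).
\end{multline*}
There are finitely many choices of the $(a_i,D_i,k_i)$. For each choice, the slope conditions in \eqref{inversion} read $R_i<\rho_i^c$ for $i<l$, where $\rho^c_i$ is defined like $\rho_i$ but using $\mu_c$. The degree bound lets us pass to the limit term by term. The $R_i$ can then be summed independently, using
\[-\sum_{R<\rho}u^{mR}=\frac{u^{m\rho}}{1-u^m}\qquad(m>0).\]
So the coefficient of $z^\gamma$ in Proposition \ref{wall} is the sum $W(\gamma)$, formed with $Z^c$ and $\rho^c$ in place of $Z$ and $\rho$.

By Lemma \ref{theta}, the terms of this sum lie in a finite set independent of $c$, and for $c\gg0$ we may replace $Z^c$ by $Z$ and $\rho^c$ by $\rho$. By Lemma \ref{compare}, the classes $\gamma'$ contributing to $z^\gamma$ on the left side of Proposition \ref{wall} also lie in a finite set independent of $c$. For $c\gg0$ they satisfy $P^c(\gamma')=P(\gamma')$, and the condition on their slope becomes $\mu(\gamma')=\mu(\gamma)$. Finally, monomials of equal slope $\mu$ have equal $\chi(v)/n$, so they multiply without any power of $u$. Taking logarithms gives the theorem.
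\end{proof}

\subsection{Relation to Minimal Degree}\label{relation}
Call a nonzero effective class \emph{irreducible} if it is not a sum of two nonzero effective classes.

\begin{proposition}\label{irreducible}
Let $D$ be irreducible and $0\le r<n$. Then all semistable chains of class $(n,v)$ are stable. Up to translation, they are the chains with $n_0=n$, $E_{-1}=V\otimes\O$ and $E_1=0$ such that $V\to H^0(E_0)$ is injective and $\Hom(E_0,\O)=0$. If $D$ has minimal degree, these pairs $(V,E_0)$ are the points of $\Syst^n(v)$, and so
\[P_n(v)=u^{(n^2-n\chi(v)-(v,v))/2}\,\e(\Syst^n(v)).\]
\end{proposition}
\begin{proof}
Take a semistable chain. By Lemma \ref{generated} we may translate it so that $c_1(E_0)=D$ and $E_j=(V/V_j)\otimes\O$ for $j\neq0$. Let $V_-$ be the kernel of $V\to H^0(E_0)$. Let $(V/V_+)\otimes\O$ be the largest quotient of $E_0$ in $\mathsf F^-$, as in the proof of Lemma \ref{decompositions}. Then $V_{-1}\subset V_-\subset V_+\subset V_1$.

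Split this refined flag and the filtration $V^\bullet$ simultaneously. The chain becomes the direct sum of a chain on $V_+/V_-$ and an object of $\mathcal L$. Nonzero summands of a semistable chain have equal slopes, and $d>0$, so the second summand vanishes. Thus $V_-=0$ and $V_+=V$. This gives all the conditions except $n_0=n$.

Let $b_-\le b_+$ be the least and greatest $b$ with $n_b\neq0$. A line in $V^{b_+}$ has slope $\le(1-b_+,0,0)$. The quotient by a hyperplane containing $V^{b_-+1}$ has slope $\geq(-b_-,0,0)$. Since $d>0$, semistability gives $-b_-\le r/n<1-b_+$. Hence $b_-=b_+=0$.

Conversely, take such a pair and a proper nonzero $V'\subset V$. One of $E_0'$ and $E_0''$ has $c_1=0$, and is therefore trivial. In the first case $E'_0=V'\otimes\O$, and the subchain has slope $(1,0,0)>\mu$. In the second case $E''_0=0$, and the quotient has slope $0<\mu$. So the chain is stable.

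Now let $D$ have minimal degree. We have $E_0\in\mathsf T^+$, so its nonzero torsion-free quotients have degree $\geq d$. If $r>0$, this makes $E_0$ torsion-free and slope stable. If $r=0$, then $E_0$ is pure of irreducible class, hence stable. Conversely, let $(V,E)\in\Syst^n(v)$. Since $n>r$, the image of $V\otimes\O$ is not a trivial bundle, so it has degree $\geq d$. Stability forces it to have finite colength, and also gives $\Hom(E,\O)=0$.
\end{proof}

So in minimal degree Theorem \ref{A} computes the same polynomials as \cite[Theorem A]{BJ}. The remaining case $r=n$ there is equivalent to $r=0$ by duality \cite[\S2.3]{BJ}. For irreducible $D$, Theorem \ref{A} gives $P(\gamma)=(u-1)W(\gamma)$, and this depends on $D$ only through $D^2$. Every genus is realized in minimal degree, so we obtain:

\begin{corollary}
The formula of \cite[Theorem A]{BJ} computes the Hodge polynomials of the spaces of pairs in Proposition \ref{irreducible}, for every irreducible class on every projective K3 surface.
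\end{corollary}

\begin{example}
For $n=2$ and $r=1$, the right side of \eqref{coprime} is
\[(u-1)\Big(Z_2(y)-\frac{u}{u^2-1}Z_1(u^{1/2}y)Z_1(u^{-1/2}y)\Big).\]
On a surface as in Theorem \ref{C}, the coefficient of $x^{2f}y^0$ is $1+3u+2u^2+u^3$. It is accounted for by three types of stable chains pulled back from the base $\P^1$.
\begin{enumerate}
\item The single pairs with kernel $\O(-2f)$ form a $\P^2$, of index $1$.
\item The chains with $E_0=\O(f)$ and $E_1=\O_F$, for $F$ a fiber, form a $\P^1$ of index $1$.
\item The chains with $E_0=E_1=\O(f)$ and $n_0=n_1=1$ form a $\P^1$ of index $0$.
\end{enumerate}
The last type shows why the filtration $V^\bullet$ is needed.
\end{example}

\subsection{Euler Characteristics and Modularity}\label{euler}
\begin{proof}[Proof of Theorem \ref{B}]
Put $t=\bar t=u^{1/2}=e^{h/2}$. By Proposition \ref{sheaves}, $J(v)=\bar J(v)/h+O(1)$, where
\[\bar J(v)=\sum_{m\mid v}m^{-2}\,\Omega(v/m)\big|_{t=\bar t=1}.\]
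By Proposition \ref{wall} and Lemma \ref{factor}, $P(\gamma)z^\gamma/(u-1)$ is a Lie polynomial in the components of $\log\mathbf T$ and of the $\log\mathbf E_m$. These have at most simple poles at $h=0$, and each commutator of monomials is divisible by $h$. So the value of $P(\gamma)$ at $h=0$ does not change if $J$ is replaced by $\bar J/h$.

The computation in \S\ref{explicit} is a polynomial identity in the $J(v)$. Passing to $c=\infty$ uses only the symmetry and the support of $J$ in Lemma \ref{theta}, and $\bar J$ shares these. Therefore, by \eqref{logZ}, we may replace each factor $Z_m(u^\eta y)$ in \eqref{coprime} by
\[\beta_m\exp\Big(\sum_{a,b\geq0}\frac{2(m/2)^{2a+1}\eta^b}{(2a+1)!\,b!}\,h^{2a+b}M_{a,b}\Big).\]
In each summand of \eqref{coprime}, the terms with $a=b=0$ contribute $\exp(nM_{0,0})$. The scalar prefactor has a pole of order $\sum_i(2n_i-1)+(l-1)-1=2n-2$. Taking the coefficient of $h^0$ defines $Q_{n,r}$ and proves the first claim.

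For the second, Kronecker's identity \eqref{kronecker} gives
\[\Delta\,\varphi_{a,b}\big|_{y=e^\zeta}=\frac12\,\partial_\lambda^{2a+1}\partial_\zeta^b\left.\frac{\vartheta(e^{2\lambda})}{\vartheta(e^{\zeta+\lambda})\vartheta(e^{\zeta-\lambda})}\right|_{\lambda=0}.\]
In terms of Bernoulli numbers and Eisenstein series we have the classical expansion
\[\vartheta(e^\zeta)=\zeta\exp\Big(\sum_{j\geq1}\frac{B_{2j}}{2j\,(2j)!}E_{2j}(q)\zeta^{2j}\Big).\]
Give $\zeta$ and $\lambda$ weight $-1$. The theta quotient is then homogeneous of weight $1$, and its derivative above has weight $2a+b+2$. Setting $\zeta=i\nu$ finishes the proof.
\end{proof}

The same argument lowers the level in \cite[Theorem B]{BJ} from four to one. Indeed, for $0\le r<n$ the summand of the Euler characteristic series in \cite[\S3.5]{BJ} is a constant multiple of
\[(p+\ell)\prod_{j=1-r}^{n-1-r}\big((p+\ell)^2-(p-\ell-2j)^2\big).\]
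This vanishes for $0\le\ell<r$ and for $1\le p<n-r$. So that series is a linear combination of the $\varphi_{a,b}$.

\begin{proof}[Proof of Theorem \ref{C}]
The sheaves with vector $(1,2f,-2)$ are the $I_Z(2f)$ with $Z$ of length $3$. So the space parametrizes pairs $Z\subset C$ with $C\in|2f|=\operatorname{Sym}^2\P^1$. (By \cite{PT1} it is also a space of ordinary stable pairs on $X$.) All fibers are irreducible, so there are $\kappa$ cuspidal and $24-2\kappa$ nodal ones.

For a curve $C$ put $h(C)=\sum_m\chitop(C^{[m]})y^m$. This is the product of the punctual series of the points of $C$, taken with respect to Euler characteristic. Put $a=y/(1-y)^2$. The punctual series of a smooth point, a node and a cusp are $1/(1-y)$, $1+a$ and $(1+y^2)/(1-y)$. So $h(F)$ is $1$, $1+a$ or $1+2a$ for a smooth, nodal or cuspidal fiber $F$. Integrating over $\P^1$ with respect to Euler characteristic, the reduced members of $|2f|$ contribute
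\[\frac12\Big(\Big(\int h(F)\Big)^2-\int h(F)^2\Big)=1+24a+(276-\kappa)a^2.\]
The coefficient of $y^3$ is $1176-4\kappa$.

At a smooth point of $F$, the punctual series of $2F$ is $1/((1-y)(1-y^2))$, by counting monomial ideals. At a singular point, $2F$ has multiplicity four and contains every punctual subscheme of length at most $3$. So the series there begins $1+y+2y^2+3y^3$. The smooth locus of $F$ has Euler characteristic $0$, $0$ or $1$ in the three cases. Hence the coefficient of $y^3$ in $h(2F)$ is $0$, $3$ or $9$. The total is
\[1176-4\kappa+3(24-2\kappa)+9\kappa=1248-\kappa.\]

A very general Weierstrass K3 surface has Picard rank two and $\kappa=0$. Kond\=o's surface $y^2=x^3+t^{12}-t$ has Picard rank two \cite{Ko} and $\kappa=12$.
\end{proof}

\section{Computations}\label{sect:4}

\subsection{Extensions of Diagrams}
Recall that $\varepsilon=\dim\Ext^1-\dim\Hom$.

\begin{lemma}\label{ext}
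Let $I$ and $I'$ be diagrams of classes $(n,v)$ and $(n',v')$.
\begin{enumerate}
\item We have $w(I\oplus I')+\varepsilon(I,I')=w(I\oplus\tau I')+\varepsilon(\tau I',I)$.
\item If $I$ lies to the left of $I'$, then $\Hom$ and $\Ext^1$ between them vanish in both directions, and
\[w(I\oplus I')=w(I)+w(I')+\tfrac12\big(n'\chi(v)-n\chi(v')\big).\]
\end{enumerate}
\end{lemma}
\begin{proof}
A subscript $0$ indicates that the filtrations of $V$ and $V'$ are forgotten. The compatible filtrations on a given extension form a torsor under $\Hom(V,V')$ modulo the filtered maps. Hence
\begin{equation}\label{filtration}
\varepsilon(I,I')=\varepsilon_0(I,I')+\sum_{b>b'}n_bn'_{b'}.
\end{equation}
Choose $L$ so that both diagrams are constant for $j\geq L-1$. Since $\Ext^1(\O,\O)=0$, maps and extensions can be computed on the positions $j\le L$. The standard exact sequence for representations of a quiver reads
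\begin{multline}\label{sequence}
0\to\Hom_0(I,I')\to\bigoplus_{j\le L}\Hom(I_j,I'_j)\to\bigoplus_{j<L}\Hom(I_j,I'_{j+1})\\
\to\Ext_0^1(I,I')\to\bigoplus_j\Ext^1(I_j,I'_j)\xrightarrow{\ \delta\ }\bigoplus_j\Ext^1(I_j,I'_{j+1}).
\end{multline}

(1) The map $\delta$ for the pair $(\tau I',I)$ is $\bigoplus\Ext^1(I'_{j+1},I_j)\to\bigoplus\Ext^1(I'_j,I_j)$. Up to sign it is the Serre dual of the map $\delta$ for $(I,I')$, so the two have the same rank $\rho$. Thus
\begin{align*}
\varepsilon_0(I,I')&=\sum_{j<L}\hom(I_j,I'_{j+1})-\sum_{j\le L}(\hom-\ext^1)(I_j,I'_j)-\rho,\\
\varepsilon_0(\tau I',I)&=\sum_{j\le L}\hom(I'_j,I_j)-\sum_{j\le L}(\hom-\ext^1)(I'_{j+1},I_j)-\rho.
\end{align*}
For $F,F'\in\mathcal B$, Serre duality gives $\chi(F,F')=\hom(F,F')-\ext^1(F,F')+\hom(F',F)$. On subtracting, the terms with $j=L$ contribute $-nn'$, and we get
\[\varepsilon_0(I,I')-\varepsilon_0(\tau I',I)=\sum_{j<L}\big(\chi(I_j,I'_{j+1})-\chi(I_j,I'_j)\big)-nn'.\]
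Put $\xi_i=v(I_i)-v(I_{i-1})$, and define $\xi'_j$ similarly. Together with \eqref{filtration} this gives
\begin{equation}\label{difference}
\varepsilon(I,I')-\varepsilon(\tau I',I)=\sum_{i<j}\chi(\xi_i,\xi'_j)-nn'+\sum_{b'<b}n_bn'_{b'}-\sum_{b'\geq b+2}n_bn'_{b'}.
\end{equation}
On the other hand $v_j=\sum_{i>j}\xi_i$ and $ns-v_j=\sum_{i\le j}\xi_i$. So by \eqref{vw}, the cross term $w(I\oplus I')-w(I)-w(I')$ equals
\begin{equation}\label{cross}
nn'-\frac12\sum_{i,j}|i-j|\,\chi(\xi_i,\xi'_j)+\sum_{b,b'}\max(|b-b'|-1,0)\,n_bn'_{b'}.
\end{equation}
Replacing $I'$ by $\tau I'$ lowers $j$ and $b'$ by one. Since $\sum_{i,j}\chi(\xi_i,\xi'_j)=2nn'$, this increases \eqref{cross} by exactly the right side of \eqref{difference}.

(2) Let $m$ separate the two diagrams. In \eqref{sequence} only the positions $j\geq m$ contribute, and there $I_j=V\otimes\O$. The maps between the direct sums are therefore triangular isomorphisms. So $\Hom_0(I,I')=\Ext_0^1(I,I')=0$, and the sum in \eqref{filtration} vanishes.

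For the pair $(I',I)$, the corresponding maps are surjective, with kernels $\Hom(V',V)$ and $0$. So $\Hom_0(I',I)=\Hom(V',V)$ and $\Ext^1_0(I',I)=0$. No nonzero map $V'\to V$ is filtered, and the sum in \eqref{filtration} is $nn'$. Thus $\Hom=0$ and $\varepsilon=0$ in both directions.

Finally, only terms with $i<j$ and $b<b'$ occur in \eqref{cross}. We have $\sum_i\xi_i=ns$ and $v=\sum_ii\,\xi_i-(\sum_bb\,n_b)s$, and likewise for $I'$. Substituting, \eqref{cross} becomes $\frac12(n'\chi(v)-n\chi(v'))$.
\end{proof}

\subsection{Theta Functions}
We use Kronecker's identity in the form
\begin{equation}\label{kronecker}
\sum_{p\geq1,\ \ell\geq0}(\xi^{p+\ell}-\xi^{-p-\ell})\,y^{p-\ell}q^{p\ell}=\frac{\vartheta(\xi^2)}{\vartheta(\xi y)\,\vartheta(\xi^{-1}y)}.
\end{equation}
This is the evaluation of $\Psi(\xi^2,\xi^{-1}y;q)$ in \cite[\S4.3]{BJ}.

\begin{lemma}\label{theta}
We have
\begin{equation}\label{logZ}
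\log(Z_n/\beta_n)=\sum_{H.D>0}\ \sum_{p\geq1,\ \ell\geq0}\big(u^{n(p+\ell)/2}-u^{-n(p+\ell)/2}\big)J(\ell,D,p)\,x^Dy^{p-\ell}.
\end{equation}
Every monomial $x^Dy^k$ of $Z_n$ or $Z_n^c$ has $D$ effective or zero and $k\geq-d^2$. Moreover $Z^c_n[D,k]=Z_n[D,k]$ if $c>k+d^2$.
\end{lemma}
\begin{proof}
Suppose that $\Omega(\ell,D,p)\neq0$ with $p\geq1$, $\ell\geq0$ and $d>0$. Then $\ell\le\ell p\le D^2/2+1$. So $D$ is effective by Riemann--Roch, and $p-\ell\geq-D^2/2\geq-d^2$. These two conditions are preserved by sums and multiples.

The polynomial $\Omega(\ell,D,p)$ is the coefficient of $q^{D^2/2}$ in $uS(q)q^{p\ell}$. So \eqref{logZ} follows from Proposition \ref{sheaves} and from \eqref{kronecker} with $\xi=u^{n/2}$.

All vectors with $d>0$, $\ell\geq0$ and $p\le0$ lie in $\Gamma_c$. Their terms in \eqref{Zc} cancel under $(\ell,p)\mapsto(-p,-\ell)$, which preserves $p-\ell$ and $J(\ell,D,p)$ and negates $p+\ell$. Hence $\log(Z_n^c/\beta_n)$ is obtained from \eqref{logZ} by omitting the terms with $\ell=0$ and $p>c\,H.D$. Any product of total degree $d$ that contains an omitted term has $k>c-d^2$.
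\end{proof}

\subsection{A Useful Factorization}
The following is the inversion of \cite{Za,Re} in the form that we need. We work in the truncated algebras of \S\ref{preparations} and compare slopes with $\mu_c(\gamma)$.

\begin{lemma}\label{factor}
Suppose that $Y-1$ involves only positive section ranks. Then there is a unique factorization $Y=Y_<Y_=Y_>$ as in \S\ref{encoding}. If the ranks in $Y$ are bounded below, then each class component of $\log Y_=$ is a universal Lie polynomial in the class components of $\log Y$, and
\begin{equation}\label{inversion}
(Y_=)_\gamma=\sum_{l\geq1}(-1)^{l-1}\sum Y_{\gamma_1}\cdots Y_{\gamma_l}.
\end{equation}
The inner sum is over the decompositions $\gamma=\gamma_1+\dots+\gamma_l$ into nonzero classes with $\mu_c(\gamma_1+\dots+\gamma_i)<\mu_c(\gamma)$ for all $i<l$.
\end{lemma}
\begin{proof}
Each of the three ranges of slopes is closed under addition. In section rank $m$, the equation $Y=Y_<Y_=Y_>$ determines the sum of the three factors from their terms of smaller section rank. This gives existence and uniqueness by induction. The same induction, applied to the Campbell--Hausdorff formula, gives the claim on logarithms.

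Let $U=\sum_{l\geq0}(-1)^l\sum Y_{\gamma_1}\cdots Y_{\gamma_l}$, summed over the sequences all of whose partial sums have slope $<\mu_c(\gamma)$. Then $U-1$ involves only such slopes, and in $UY$ the terms of such slopes cancel in pairs. By uniqueness $U=Y_<^{-1}$. Hence $(UY)_\gamma=(Y_=Y_>)_\gamma=(Y_=)_\gamma$, which is \eqref{inversion}.
\end{proof}

\end{document}
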